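\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}

\begin{document}

\title[The viscosity-capillarity limit in elastodynamics]
{A short proof of the self-similar\\ viscosity-capillarity limit in elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joseph and LeFloch studied self-similar solutions to the Riemann problem of
nonlinear elastodynamics with physical viscosity and capillarity. We give an
elementary proof of their main theorem: for arbitrarily large data, such
solutions exist, have uniformly bounded variation, and converge to a weak
solution of the conservation laws.

The proof rests on a single a priori estimate, obtained by comparing
consecutive oscillations of the strain and by an energy identity. It needs no
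wave measures and no asymptotic expansions. It applies to every value of the
capillarity-viscosity ratio, whereas the original argument takes this ratio
small.
\end{abstract}

\maketitle

\section{Introduction}

The longitudinal motion of an elastic material with velocity $v$, strain $w$,
and stress $\sigma(w)$ is governed by the conservation laws
\begin{equation}\label{first}
v_t-\sigma(w)_x=0,\qquad w_t-v_x=0 .
\end{equation}
We assume that $\sigma\in C^1(\RR)$ and that the system is uniformly
hyperbolic,
\begin{equation}\label{hyp}
\sigma_w\ge c_0^2\quad\text{on }\RR,\qquad c_0>0 .
\end{equation}
No convexity or growth condition is placed on $\sigma$. The Riemann problem
prescribes the initial values
\begin{equation}\label{data}
(v,w)(0,x)=(v_0,w_0)(x):=
\begin{cases}(v_l,w_l),&x<0,\\ (v_r,w_r),&x\ge0.\end{cases}
\end{equation}

To select admissible shocks while retaining scale invariance, one adds the
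viscosity and capillarity terms $\eps t\,v_{xx}-\delta t^2w_{xxx}$ to the
right-hand side of the first equation. In the variable $y=x/t$ this leads to
\begin{equation}\label{ode}
-yv'-\sigma(w)'=\eps v''-\delta w''',\qquad -yw'-v'=0,
\end{equation}
\begin{equation}\label{bc}
(v,w)(-\infty)=(v_l,w_l),\qquad (v,w)(+\infty)=(v_r,w_r).
\end{equation}
The main theorem of Joseph and LeFloch \cite{JL} is announced in their
introduction, and is stated as Theorem~3.1 for $\delta=\gamma\eps^2$,
$\gamma>0$, and as Theorem~2.1 for $\delta=0$. For arbitrary Riemann data and
small $\eps$, it asserts that:
\begin{enumerate}
\item the problem \eqref{ode}--\eqref{bc} has a solution with
$TV(v,w)\lesssim|v_r-v_l|+|w_r-w_l|$, uniformly in $\eps$ and $\delta$;
\item along a subsequence $\eps\to0$, these solutions converge strongly to a
weak solution of \eqref{first}, \eqref{data}.
\end{enumerate}
The aim of this paper is a simpler proof of both assertions.

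The argument in \cite{JL} freezes the coefficient $\sigma_w(w(y))$ and
constructs a wave measure on each of the intervals $[-L,0]$ and $[0,L]$. When
$\delta>0$ this is done by a WKB approximation, whose error involves two
derivatives of the frozen coefficient. Each measure is then bounded pointwise
in four zones, the two halves are joined at an intermediate state, Schauder's
theorem is applied, and $L$ is sent to infinity. The WKB step needs
$\sigma_w+(\frac1{4\gamma}-1)y^2-\frac\eps2>0$, so the proof takes $\gamma$
small, although the statement allows any $\gamma>0$.

We work directly with the nonlinear equation on the whole line, and use two
facts about each wave fan. First, the oscillations of $w$ decrease
geometrically, so that the variation of the fan is controlled by its net jump.
Second, the mean speed of the fan stays away from zero, so that the net jumps
of the two fans are controlled by the data. Existence then follows by shooting
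in $\RR^3$. Beyond calculus and the basic theory of ordinary differential
equations, only Brouwer's degree and Helly's theorem are used. Section~2
contains this proof. It covers all $\gamma>0$, and the solutions are classical
across $y=0$. Section~3 deduces the case $\delta=0$. The extensions in
\cite[Sections 4--6]{JL} to systems of mixed type, boundary problems, and
general diffusion matrices are not revisited here.

The self-similar method, including the passage from a priori bounds to
existence by a degree argument, goes back to Dafermos \cite{D73} and Dafermos
and DiPerna \cite{DD}. Slemrod \cite{S} and Fan and Slemrod \cite{FS} applied
it to phase transitions with artificial viscosity. Physical viscosity without
capillarity was treated by Tzavaras \cite{T} and Andreianov \cite{A}, and
recently, for relativistic fluids, by LeFloch and Pascual-de-Zulueta
\cite{LP}, who also use continuation from a linear problem. Without
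capillarity each half of the profile is monotone. The WKB treatment of
dispersion is due to LeFloch and Rohde \cite{LR}. Choudhury, Joseph, and
LeFloch \cite{CJL} obtained variation bounds for boundary problems with
capillarity below a threshold.

Three ingredients of our proof have earlier sources. The reduction to a scalar
equation in Step~1 is that of \cite{JL}. Step~3 is related to the study of
oscillatory traveling waves of the KdV--Burgers equation by Bona and Schonbek
\cite{BS} and by Chen, Eun, Kang, and Shen \cite{CEKS}. The latter authors
prove geometric decay of the extrema, in a range of parameters, by estimating
the energy loss on each interval of monotonicity with the profile as
independent variable. Our equation is nonautonomous and $\sigma$ is arbitrary,
so we compare two such intervals with each other, which makes $\sigma$ cancel.
Finally, the identity in Step~4 is a variant of the relative entropy identity
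of Dafermos \cite{D79} and DiPerna \cite{Di}.

\section{Elastodynamics with viscosity and capillarity}

Fix $\Gamma\ge1$ and arbitrary Riemann data, and set
\[
J:=|w_r-w_l|+\frac5{c_0}|v_r-v_l|,\qquad
c_1^2:=\max_{|k-w_l|\le64\Gamma J}\sigma_w(k).
\]

\begin{theorem}[Viscosity-capillarity limit for an arbitrary ratio]\label{main}
Under the assumption \eqref{hyp}, there are constants $\eps_0,C>0$, depending
only on $c_0,c_1,\Gamma$, with the following properties.
\begin{enumerate}
\item For $0<\eps\le\eps_0$ and $0<\delta\le\Gamma\eps^2$, the problem
\eqref{ode}--\eqref{bc} has a solution $(v,w)\in C^3(\RR)$ such that
\begin{equation}\label{bounds}
\begin{gathered}
TV(w)\le64\,\Gamma J,\qquad TV(v)\le CJ,\\
|v-v_0|+|w-w_0|\le \frac{CJ}{1+y^2}.
\end{gathered}
\end{equation}
\item Every sequence of these solutions with $\eps\to0$ has a subsequence that
converges pointwise, and in the $L^1(\RR)$ distance, to a function $(v,w)$ of
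bounded variation. The function $(v,w)(x/t)$ is a weak solution of
\eqref{first}, \eqref{data}.
\end{enumerate}
\end{theorem}

The choice $\Gamma=\max(1,\gamma)$ gives \cite[Theorem~3.1]{JL}. Since the
constants do not depend on $\delta$, we also obtain the uniform estimate
\cite[(1.6)]{JL}.

\begin{proof}
\emph{Step 1. The scalar equation.}
Let $p:=w'$. Substituting $v'=-yp$ into the first equation of \eqref{ode}
gives
\begin{equation}\label{eq}
F'=\big(\sigma_w(w)-y^2\big)p,\qquad F:=\delta p'+\eps yp,
\end{equation}
or, in expanded form,
\begin{equation}\label{eq2}
\delta p''+\eps yp'=\big(\sigma_w(w)-y^2-\eps\big)p .
\end{equation}
We seek a solution $w$ with
\begin{equation}\label{target}
w(-\infty)=w_l,\qquad \int_\RR p\,dy=w_r-w_l,\qquad
\int_\RR yp\,dy=v_l-v_r,
\end{equation}
and then define $v(y):=v_l-\int_{-\infty}^y sp(s)\,ds$.

Outside the interval $|k-w_l|\le64\Gamma J$, replace $\sigma$ by its affine
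$C^1$ extension, so that
\begin{equation}\label{two}
c_0^2\le\sigma_w\le c_1^2\quad\text{on }\RR.
\end{equation}
Put $\lam:=c_0/5$ and take $\eps_0\le\lam^2/\Gamma$; then $\eps\le\lam^2$ and
$\delta\le\lam^2\eps$. All constants, including those in $O(\cdot)$, depend
only on $c_0,c_1,\Gamma$.

In Steps 2--4 we prove that, if $\eps_0$ is small enough, then for \emph{every}
$\sigma$ satisfying \eqref{two} and \emph{every} solution $w\in C^3(\RR)$ of
\eqref{eq},
\begin{equation}\label{key}
T:=\int_\RR|p|\,dy\le
64\,\Gamma\Big(\Big|\int_\RR p\,dy\Big|
+\frac1\lam\Big|\int_\RR yp\,dy\Big|\Big).
\end{equation}
We may assume $p\not\equiv0$. The zeros of $p$ are then simple, since $p$
solves the linear equation \eqref{eq2}. As $w(-y)$ is again a solution, each
estimate for $y>0$ has a counterpart for $y<0$.

\medskip\noindent
\emph{Step 2. Behavior at infinity and near the axis.}
Consider the quadratic forms
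\[
W:=F^2+(\delta p')^2+2\delta y^2p^2,\qquad Q:=y^2p^2+\delta(p')^2,
\]
which satisfy $W\le4\Gamma\eps^2Q$. For $y>0$, equations \eqref{eq} and
\eqref{eq2} give
\[
\tfrac12W'=-\eps yQ+(\eps\sigma_w+2\delta)yp^2+(2\sigma_w-\eps)\delta pp'
\le-\eps\Big(y-\frac Cy\Big)Q .
\]
Hence there is a constant $R\ge1$ such that $W'\le-yW/(4\Gamma\eps)$ for
$y\ge R$. Since $W^{1/2}$ is comparable to $Z:=|F|+\eps y|p|$, we obtain
\begin{equation}\label{tail}
Z(y)\le C\,Z(y_0)\,e^{-(y^2-y_0^2)/(16\Gamma\eps)},\qquad y\ge y_0\ge R .
\end{equation}
In particular $T<\infty$, and the limits $w(\pm\infty)$ exist.

Near the axis we use the maximum principle. Choose $y_\pm$ with
$3\lam\le\pm y_\pm\le4\lam$ and $|p(y_\pm)|\le T/\lam$. Suppose that
$|\xi|\le2\lam$ and $p(\xi)>0$. The function $p(y)-T\lam^{-3}(y-\xi)^2$ is
nonpositive at $y_\pm$, so its maximum over $[y_-,y_+]$ is attained at an
interior point. At that point $p\ge p(\xi)$, $|p'|\le CT$, and $p''\le CT$.
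Since $\sigma_w-y^2-\eps\ge8\lam^2$ for $|y|\le4\lam$, equation \eqref{eq2}
yields $8\lam^2p(\xi)\le C\eps T$. The same argument applies to $-p$. Thus $p$,
and by \eqref{eq} also $F'$, is $O(\eps T)$ on $[-2\lam,2\lam]$. By the mean
value theorem $p'$, and hence $F$, is $O(\eps T)$ at some point of this
interval. Therefore
\begin{equation}\label{axis}
|p|+|F|\le C\eps T\quad\text{on }[-2\lam,2\lam].
\end{equation}

Now choose $y_0\in[R,R+1]$ with $|p(y_0)|\le T$. Integrating \eqref{eq} from
$0$ to $y_0$ gives $|F(y_0)|\le CT$, so $Z(y_0)\le CT$. By \eqref{tail} and the
substitution $y^2=y_0^2+16\Gamma\eps s$,
\[
\int_{y_0}^\infty y^3|p|\,dy
\le CT\int_0^\infty(y_0^2+16\Gamma\eps s)^{1/2}e^{-s}\,ds\le CT .
\]
Consequently
\begin{equation}\label{moment}
\int_\RR(1+|y|^3)\,|p|\,dy\le CT .
\end{equation}

\medskip\noindent
\emph{Step 3. Decay of the oscillations.}
Set $\theta:=1-1/(16\Gamma)$. Suppose that $0<a<b<d\le\infty$ and that $p$ is
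positive on one of the intervals $(a,b)$, $(b,d)$ and negative on the other.
Let $A:=\int_a^b|p|\,dy$ and $B:=\int_b^d|p|\,dy$. We claim that
\begin{equation}\label{swing}
B\le\theta A\qquad\text{or}\qquad bA\le4\Gamma\eps\,|p(a)| .
\end{equation}

Assume that $X:=\theta A<B$. Replacing $w$ by $-w$ and $\sigma(k)$ by
$-\sigma(-k)$ if necessary, we may suppose that $p>0$ on $(a,b)$. On each of
the two intervals, use $z:=w(b)-w$ as the independent variable. With
$K:=\delta p^2/2$, equation \eqref{eq} becomes
\begin{equation}\label{zeq}
\frac{dK}{dz}=\eps yp-F,\qquad \frac{dF}{dz}=y^2-\sigma_w\big(w(b)-z\big).
\end{equation}
The subscripts $1$ and $2$ will refer to $(a,b)$ and $(b,d)$, respectively.
Thus $y_1(z)$ is decreasing and $y_1\le b\le y_2$. At $z=0$ we have
$K_1=K_2=0$ and $F_1=F_2=\delta p'(b)\le0$.

The term $\sigma_w$ in \eqref{zeq} is the same on the two intervals. Hence
$D:=K_1-K_2$ satisfies
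\begin{equation}\label{D}
\frac{dD}{dz}=\eps y_1|p_1|+\eps y_2|p_2|+\int_0^z(y_2^2-y_1^2)\,dz',
\qquad 0<z\le X .
\end{equation}
All three terms are positive, so $0<D\le K_1\le\Gamma\eps^2p_1^2/2$. Let
$m:=y_1(X/2)$. On $(0,X/2)$, the first term of \eqref{D} gives
$d\sqrt D/dz\ge m/\sqrt{2\Gamma}$. On $(X/2,X)$, the last term gives
$dD/dz\ge(b^2-m^2)(z-X/2)$. Therefore
\[
K_1(X)\ge D(X)\ge\frac{m^2X^2}{8\Gamma}+\frac{(b^2-m^2)X^2}8
\ge\frac{b^2X^2}{8\Gamma}\ge\frac{3b^2A^2}{32\Gamma},
\]
where we used $\theta^2\ge3/4$. On the other hand, \eqref{zeq} implies
$F_1\le b^2A$, and hence $dK_1/dz\ge-b^2A$, on $(0,A)$. It follows that
\[
K_1(X)\le K_1(A)+b^2A(A-X)
\le\frac{\Gamma\eps^2p(a)^2}2+\frac{b^2A^2}{16\Gamma}.
\]
Comparing the two bounds gives $b^2A^2\le16\Gamma^2\eps^2p(a)^2$, which proves
\eqref{swing}.

The zeros of $p$ divide $(\lam,\infty)$ into consecutive intervals on which $p$
has alternating signs. Let $A_0,A_1,\dots$ be the integrals of $|p|$ over these
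intervals, completed by zeros if there are finitely many. Define the net jumps
of the two fans by
\[
\Delta_+:=\int_\lam^\infty p\,dy,\qquad
\Delta_-:=\int_{-\infty}^{-\lam}p\,dy ,
\]
so that $|\Delta_+|=|A_0-A_1+A_2-\cdots|$. For $j\ge1$, the $j$-th interval
begins at a zero of $p$, so \eqref{swing} gives $A_{j+1}\le\theta A_j$. This
implies
\[
A_j+A_{j+1}\le32\,\Gamma\,(A_j-A_{j+1}).
\]
By \eqref{swing} and \eqref{axis}, either this inequality holds for $j=0$ as
well, or $A_0=O(\eps T)$. Summing over even $j$ in the first case and over odd
$j$ in the second, we find $\sum_jA_j\le32\Gamma|\Delta_+|+C\eps T$. Together
with the reflected estimate and \eqref{axis}, this yields
\begin{equation}\label{net}
T\le32\,\Gamma\big(|\Delta_+|+|\Delta_-|\big)+C\eps T .
\end{equation}

\medskip\noindent
\emph{Step 4. Mean speeds and the variation bound.}
We show that there is a number $\mu_+\ge\lam$ such that
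\begin{equation}\label{speed}
\int_\lam^\infty yp\,dy=\mu_+\Delta_++O(\eps T).
\end{equation}
The function $h(k):=\sigma(k)-\lam^2k$ is strictly increasing. Write
$w_+:=w(+\infty)$, and set
\[
\begin{gathered}
U(y):=\int_y^\infty(s-\lam)p(s)\,ds,\qquad g(y):=h(w_+)-h(w(y)),\\
G(y):=\int_{w(y)}^{w_+}\big(h(w_+)-h(k)\big)\,dk .
\end{gathered}
\]
Then $G\ge0$, $G'=-gp$, and $g(\lam)$ has the sign of $\Delta_+$. Equation
\eqref{eq} reads $(F+g)'=(y+\lam)U'$. Multiply it by $U$ and integrate by parts
over $(\lam,\infty)$. By \eqref{tail} there are no boundary terms at infinity.
With $u:=U(\lam)$, we get
\[
u\,(F+g)(\lam)=\lam u^2+\frac12\int_\lam^\infty U^2\,dy
+\int_\lam^\infty(y-\lam)\,p\,(F+g)\,dy .
\]
A second integration by parts turns the last integral into
\[
\int_\lam^\infty G\,dy
+\int_\lam^\infty\Big(\eps y(y-\lam)-\frac\delta2\Big)p^2\,dy .
\]
The coefficient of $p^2$ is positive for $y\ge2\lam$. Using \eqref{axis} on
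$[\lam,2\lam]$, we arrive at
\[
u\,g(\lam)\ge\lam u^2-C\eps T|u|-C(\eps T)^2 .
\]
Observe that $\int_\lam^\infty yp\,dy=\lam\Delta_++u$. If $u\Delta_+>0$, then
\eqref{speed} holds with $\mu_+:=\lam+u/\Delta_+$. Otherwise $u\,g(\lam)\le0$,
the last inequality forces $u=O(\eps T)$, and \eqref{speed} holds with
$\mu_+:=\lam$.

By reflection and \eqref{axis}, we now have numbers $\mu_\pm\ge\lam$ with
\[
\begin{aligned}
\int_\RR p\,dy&=\Delta_++\Delta_-+O(\eps T),\\
\int_\RR yp\,dy&=\mu_+\Delta_+-\mu_-\Delta_-+O(\eps T).
\end{aligned}
\]
Use the first relation if $\Delta_+\Delta_-\ge0$ and the second one otherwise.
In both cases
\[
|\Delta_+|+|\Delta_-|\le
\Big|\int_\RR p\,dy\Big|+\frac1\lam\Big|\int_\RR yp\,dy\Big|+C\eps T .
\]
Insert this into \eqref{net}, and choose $\eps_0$ so small that the total error
$C\eps T$ is at most $T/2$. This proves \eqref{key}. The bound $c_1$ enters the
choice of $\eps_0$, but not the constant in \eqref{key}.

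\medskip\noindent
\emph{Step 5. Existence and convergence.}
Fix $\eps$ and $\delta$. For $0\le\tau\le1$, the stress
$\sigma^\tau(k):=\tau\sigma(k)+(1-\tau)c_0^2k$ satisfies \eqref{two}. In terms
of $S:=\sigma^\tau(w)-F$, the corresponding equation \eqref{eq} is the system
\[
w'=p,\qquad \delta p'=\sigma^\tau(w)-S-\eps yp,\qquad S'=y^2p .
\]
On bounded $y$-intervals, the right-hand sides are globally Lipschitz in
$(w,p,S)$. Each initial value $\zeta=(w,p,F)(0)\in\RR^3$ therefore determines a
solution $w\in C^3(\RR)$, which depends continuously on $(\tau,\zeta)$. By
\eqref{tail} with $y_0=R$ and dominated convergence, the map
\[
\Phi_\tau(\zeta):=\Big(w(-\infty),\ \int_\RR p\,dy,\ \int_\RR yp\,dy\Big)
\]
is continuous in $(\tau,\zeta)$. Since $|w(0)|\le|w(-\infty)|+T$, the estimates
\eqref{axis} and \eqref{key} give
\[
|\zeta|\le C\,|\Phi_\tau(\zeta)| .
\]
In particular, the linear map $\Phi_0$ is invertible. Let
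$\eta:=(w_l,\,w_r-w_l,\,v_l-v_r)$, and let $\Omega$ be the ball
$|\zeta|<C|\eta|+1$. No $\Phi_\tau$ takes the value $\eta$ outside $\Omega$.
By the homotopy invariance of Brouwer's degree \cite[Chapter~1]{De},
\[
\deg(\Phi_1,\Omega,\eta)=\deg(\Phi_0,\Omega,\eta)=\pm1 .
\]
Hence $\Phi_1(\zeta)=\eta$ for some $\zeta$, which is \eqref{target}.

For this solution, \eqref{key} gives $|w-w_l|\le T\le64\Gamma J$. Thus $w$
stays in the interval where $\sigma$ was not modified, and $(v,w)$ solves the
original problem. The remaining bounds in \eqref{bounds} follow from
\eqref{moment} and $v'=-yp$. This proves~(1).

For every $\phi\in C_c^\infty(\RR)$ we have
\begin{equation}\label{weak}
\begin{aligned}
\int_\RR\big(v\,(y\phi)'+\sigma(w)\phi'\big)\,dy
&=\int_\RR\big(\eps v\phi''+\delta w\phi'''\big)\,dy,\\
\int_\RR\big(w\,(y\phi)'+v\phi'\big)\,dy&=0 .
\end{aligned}
\end{equation}
Let $\eps\to0$. By \eqref{bounds} and Helly's theorem, a subsequence converges
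pointwise, and by dominated convergence it also converges in the $L^1$
distance. The limit satisfies \eqref{bounds}, as well as \eqref{weak} with
$\eps=\delta=0$. Hence $(v,w)(x/t)$ solves \eqref{first} in the sense of
distributions for $t>0$. At time $t$, its $L^1$ distance from $(v_0,w_0)$ is at
most $CJt$, so it attains the data \eqref{data}. This proves~(2).
\end{proof}

\section{Elastodynamics with viscosity alone}

The estimates above are uniform as $\delta\to0$, so \cite[Theorem~2.1]{JL}
needs no separate construction.

\begin{theorem}[Viscosity limit without capillarity]
Under the assumption \eqref{hyp}, both conclusions of Theorem~\ref{main} hold
for $\delta=0$, with $\Gamma=1$ and with solutions of class $C^2(\RR)$.
\end{theorem}

\begin{proof}
Fix $\eps\le\eps_0$ and let $\delta\to0$ in Theorem~\ref{main}. Helly's theorem
provides a limit $(v,w)$ that satisfies \eqref{bounds}, and hence \eqref{bc},
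as well as \eqref{weak} with $\delta=0$. The passage $\eps\to0$ used only
\eqref{bounds} and \eqref{weak}, so it remains to check regularity.

In the sense of distributions,
\[
\big(\eps v'+\sigma(w)+yv\big)'=v,\qquad v'=-yw' .
\]
By the first equation $v'$ is locally bounded. So is $w'$: away from $y=0$ by
the second equation, and near $y=0$ by \eqref{axis}. Take the continuous
representatives of $v$ and $w$, which still satisfy \eqref{bounds}. Using the
two equations alternately, we see that $v$ and $w$ are $C^1$, and then $C^2$,
for $y\ne0$. There $p=w'$ satisfies
\[
\eps yp'=\big(\sigma_w(w)-y^2-\eps\big)p .
\]
For $|y|\le\lam$, the coefficient on the right exceeds $2\eps$. Thus $|p|/y^2$
is nondecreasing in $|y|$ on each side of the origin. Hence $p$ and $p/y$ tend
to zero as $y\to0$, and by the equation so does $p'$. It follows that $w$, and
then $v$, belongs to $C^2(\RR)$.
\end{proof}

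\begin{thebibliography}{99}

\bibitem{A}
\textsc{B.P. Andreianov},
The Riemann problem for $p$-systems with continuous flux function,
Ann. Fac. Sci. Toulouse Math. (6) 8 (1999), 353--367.

\bibitem{BS}
\textsc{J.L. Bona and M.E. Schonbek},
Travelling-wave solutions to the Korteweg--de Vries--Burgers equation,
Proc. Roy. Soc. Edinburgh Sect. A 101 (1985), 207--226.

\bibitem{CEKS}
\textsc{G. Chen, N. Eun, M.-J. Kang, and Y. Shen},
Uniform stability of oscillatory shocks for KdV--Burgers equation,
preprint (2026), arXiv:2602.22652.

\bibitem{CJL}
\textsc{A.P. Choudhury, K.T. Joseph, and P.G. LeFloch},
The mathematical theory of self-similar boundary layers for nonlinear
hyperbolic systems with viscosity and capillarity,
Bull. Inst. Math. Acad. Sin. (N.S.) 10 (2015), 639--693.

\bibitem{D73}
\textsc{C.M. Dafermos},
Solution of the Riemann problem for a class of hyperbolic systems of
conservation laws by the viscosity method,
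Arch. Rational Mech. Anal. 52 (1973), 1--9.

\bibitem{D79}
\textsc{C.M. Dafermos},
The second law of thermodynamics and stability,
Arch. Rational Mech. Anal. 70 (1979), 167--179.

\bibitem{DD}
\textsc{C.M. Dafermos and R.J. DiPerna},
The Riemann problem for certain classes of hyperbolic systems of conservation
laws,
J. Differential Equations 20 (1976), 90--114.

\bibitem{De}
\textsc{K. Deimling},
\emph{Nonlinear Functional Analysis}, Springer, Berlin, 1985.

\bibitem{Di}
\textsc{R.J. DiPerna},
Uniqueness of solutions to hyperbolic conservation laws,
Indiana Univ. Math. J. 28 (1979), 137--188.

\bibitem{FS}
\textsc{H.-T. Fan and M. Slemrod},
The Riemann problem for systems of conservation laws of mixed type,
in \emph{Shock Induced Transitions and Phase Structures in General Media}
(J.E. Dunn, R. Fosdick, and M. Slemrod, eds.), Springer, New York, 1993.

\bibitem{JL}
\textsc{K.T. Joseph and P.G. LeFloch},
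Singular limits in phase dynamics with physical viscosity and capillarity,
Proc. Roy. Soc. Edinburgh Sect. A 137 (2007), 1287--1312.
Numbering refers to arXiv:math/0701007.

\bibitem{LP}
\textsc{P.G. LeFloch and I. Pascual-de-Zulueta},
The Riemann problem for a Lorentz-invariant model of viscous relativistic
fluids, preprint (2026), arXiv:2611.38631.

\bibitem{LR}
\textsc{P.G. LeFloch and C. Rohde},
Zero diffusion-dispersion limits for self-similar Riemann solutions to
hyperbolic systems of conservation laws,
Indiana Univ. Math. J. 50 (2001), 1707--1743.

\bibitem{S}
\textsc{M. Slemrod},
A limiting ``viscosity'' approach to the Riemann problem for materials
exhibiting change of phase,
Arch. Rational Mech. Anal. 105 (1989), 327--365.

\bibitem{T}
\textsc{A.E. Tzavaras},
Elastic as limit of viscoelastic response, in a context of self-similar viscous
limits,
J. Differential Equations 123 (1995), 305--341.

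\end{thebibliography}

\end{document}
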